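\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb CP}
\newcommand{\SSS}{S^2\times S^2}
\newcommand{\CCC}{\CP^2\#\overline{\CP^2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\U}{U}
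\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Equivariant ball embeddings for compact groups]{Equivariant ball embeddings in dimension four for arbitrary compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act symplectically on a closed four-manifold whose invariant second cohomology has positive index one. This holds for every action on a rational or ruled surface, and for every effective action of an infinite group that has a finite orbit. We prove that two equivariant symplectic embeddings of a disjoint union of balls are equivariantly isotopic as soon as their centres are, and that equivariant deformation implies equivariant isotopy. For $\CP^2$, $\SSS$ and $\CCC$, we determine the homotopy type of the space of invariant balls for every non-trivial compact group, every fixed component and every capacity. This space is empty, or equivalent to the fixed component, or equivalent to the homotopy fibre of an explicit map into the fixed locus of a Schubert variety. These results extend theorems of Chakravarthy, Chiang, Kessler and Pinsonnault on circle actions. Finite groups give new homotopy types: for an involution of $\SSS$, the Betti numbers can grow exponentially.
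\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether two symplectic balls of the same capacity are isotopic is one of the basic questions about symplectic embeddings. In dimension four, McDuff \cite{Mc98} showed that spaces of embeddings of any number of balls are connected for a class of manifolds that includes the rational and ruled surfaces. Her method applies whenever $b^+=1$, see \cite{LL}. The higher homotopy of the space of one ball in a rational ruled surface was studied in \cite{Pi,ALP}.

Much less is known in the presence of a group action, because invariant almost complex structures are not generic. Pelayo \cite{Pe} treated toric manifolds. Chakravarthy, Chiang, Kessler and Pinsonnault \cite{CCKP} recently treated one ball and a circle action on $\CP^2$, $\SSS$ or $\CCC$. They proved that the embedding spaces are connected. At an isolated fixed point of a ruled surface, they showed that the space of unparametrized balls is contractible or equivalent to $\Omega S^3\times S^1$. Their proofs use toric extensions of the action. They leave open the homotopy type at a fixed surface of a ruled surface, as well as the cases of other manifolds, of finite groups, and of several balls. For finite cyclic groups, centralizers were studied in \cite{CP}, and the existence of equivariant ellipsoid embeddings in \cite{AH}.

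We give an approach that uses no classification of actions and applies to all compact groups.

\subsection{The equivariant framework}
Throughout, $G$ is a compact Lie group acting symplectically on a closed connected four-manifold $(M,\om)$. The group may be finite or non-abelian, and it may act non-trivially on homology. Let $b^+_G(M)$ be the positive index of the intersection form on $H^2(M;\R)^G$, so that $1\le b^+_G(M)\le b^+(M)$.

Let $P$ be a non-empty finite $G$-set, let $V\to P$ be a Hermitian $G$-vector bundle of rank two with its standard form $\om_0$, and let $p\mapsto c_p>0$ be an invariant function. Let $B\subset V$ be the union of the closed balls of capacity $c_p$ in the fibres $V_p$. Thus $G$ may permute the balls. We identify $P$ with the set of their centres, and we write $\Emb^G(B,M)$ for the space of equivariant symplectic embeddings.

If $\cF$ is a component of $M^G$, then $\Emb^G(M,\cF,c)$ is the space of equivariant embeddings of one ball of capacity $c$ centred on $\cF$, where the ball carries the isotropy representation. Let $\U^G(2)$ be the centralizer of this representation in $\U(2)$, and put
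\[
\cB^G(M,\cF,c)=\Emb^G(M,\cF,c)/\U^G(2).
\]
For abelian $G$, this is equivalent to the space of unparametrized balls, by \cite[Proposition~2.13]{CCKP}. The symbol $\simeq$ and the word \emph{equivalence} refer to weak homotopy equivalence.

\subsection{Main results}

\subsubsection{Connectedness}

\begin{thm}\label{thm:A}
Assume that $b^+_G(M)=1$. Two elements of $\Emb^G(B,M)$ lie in the same path component if and only if their restrictions to $P$ are joined by a path of equivariant injections $P\to M$. In particular, $\Emb^G(M,\cF,c)$ is path-connected whenever it is non-empty.
\end{thm}

The hypothesis holds for every action on a blow-up of $\CP^2$ or of a ruled surface of any genus. It is automatic if $G$ is infinite and acts effectively. Indeed, a circle in $G$ then fixes the centres, so it is Hamiltonian \cite{Mc88}, and $M$ is rational or ruled \cite{Ka}. The hypothesis also holds on many manifolds with $b^+>1$. For instance, it holds for every holomorphic isometric action on a K\"ahler surface that leaves no non-zero holomorphic two-form invariant.

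\subsubsection{Deformation and isotopy}

\begin{thm}\label{thm:B}
Assume that $b^+_G(M)=1$. Every path $\om_t$ of invariant symplectic forms starting at $\om$, with $[\om_0]=[\om_1]$, is homotopic with fixed endpoints, through invariant symplectic forms, to a path of cohomologous forms.
\end{thm}

Equivariant blow-ups of given sizes at given points are therefore unique up to equivariant isotopy, which extends \cite[Theorem~1.3]{CCKP}.

\subsubsection{The projective plane and the rational ruled surfaces}
On $\CP^2$ we give a line area $1$. On $\SSS$ and $\CCC$ we give the fibre class $F$ area $1$; on $\SSS$, the class $F$ is that of a factor of smallest area. Let $A_j$ be the class of a section of self-intersection $-j$, where $j$ is even on $\SSS$ and odd on $\CCC$. Then $\om(A_j)=\ell-j/2$ for a constant $\ell>1/2$. Let $m$ be the largest $j$ with $\om(A_j)>0$, and set
\[
c_0=\om(A_m)\in(0,1].
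\]
A \emph{critical sphere} is an invariant embedded symplectic sphere in the class $A_m$. None of the three manifolds contains a closed ball of capacity $c\ge1$.

Our answer uses a Schubert variety of the affine Grassmannian. Let $W=\C^2$, with standard basis $e_1,e_2$, and let
\[
X_m=\{\,\C[z]\text{-submodules } L\subset W[z]\ :\ z^mW[z]\subset L,\ \dim W[z]/L=m\,\}.
\]
This is a projective variety of dimension $m$, with base point $o=\langle e_1,z^me_2\rangle$. Given characters $\alpha,\beta$ of $G$, let $G$ act on $z^je_1$ by $\alpha^j$ and on $z^je_2$ by $\alpha^j\beta$. Let $Q$ be the component of $[e_1]$ in $\PP(W)^G$. It is a point if $\beta\ne1$ and all of $\PP(W)$ if $\beta=1$. Put
\[
Y=\{(L,q)\in X_m^G\times Q\ :\ f(0)\perp q\text{ for all }f\in L\}.
\]

\begin{thm}\label{thm:C}
Let a non-trivial compact Lie group $G$ act effectively and symplectically on $M=\CP^2$, $\SSS$ or $\CCC$. Let $\cF$ be a component of $M^G$, and let $0<c<1$.
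\begin{enumerate}
\item If $M=\CP^2$, or $c<c_0$, or no critical sphere meets $\cF$, then $\cB^G(M,\cF,c)\simeq\cF$.
\item Otherwise, choose a critical sphere and a point $p$ at which it meets $\cF$. Let $\alpha$ and $\beta$ be the characters of $G$ on its tangent line and its normal line at $p$, and let
\[
k=\#\{\,j\ :\ 0\le j<m,\ \alpha^j\beta=1\,\}.
\]
If $k=0$, then $\cB^G(M,\cF,c)$ is empty. If $k\geq1$, then $G$ is a finite cyclic group or a circle, and
\[
\cB^G(M,\cF,c)\ \simeq\ \hofib_o\bigl(Y\longrightarrow X_m^G\bigr),
\]
the homotopy fibre over $o$ of the projection.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:D}
In case (2) with $k\ge1$, write $\cB=\cB^G(M,\cF,c)$, and let $X$ be the component of $o$ in $X^G_m$.
\begin{enumerate}
\item If $p$ is isolated, then $\wt H_j(\cB;\Z)\cong H_{j-2k+1}(\Omega X;\Z)$ for all $j$. The first non-zero group is $\Z$ in degree $2k-1$, and $\cB$ is not equivalent to a finite complex.
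\item Let $G=S^1$. If $p$ is isolated, then $\cB\simeq\Omega S^3\times S^1$. If $\cF$ is a surface, then $\cB$ is contractible.
\item Let $G=\Z_2$ act by a half-turn on both factors of $\SSS$, with $1<\ell<2$ and $\ell-1\le c<1$. Then this case occurs at every fixed point, and $H_j(\cB;\Z)$ is free of rank $2^{j-1}$ for all $j\ge1$.
\end{enumerate}
\end{cor}

For $G=S^1$, the statements about $\CP^2$ and about isolated fixed points recover the homotopy types of \cite[Theorems~1.1 and~1.2]{CCKP}.

\subsubsection{Questions left open}
We do not know whether the hypothesis $b^+_G=1$ can be removed for finite groups. For the trivial group, this is the open problem of connectedness of ball embeddings when $b^+>1$. The hypothesis enters only through Proposition~\ref{prop:cone}.

\subsection{Method and organization of the paper}
The usual proofs of connectedness inflate along holomorphic curves; see \cite{Mc98,CCKP}, and \cite{MO} for non-generic structures. We use instead the fact that a form taming an invariant almost complex structure can be averaged. Section~\ref{sec:cone} shows that the cone of invariant taming classes is determined by the negative orbits of curves. Section~\ref{sec:paths} contains the main observation: along a generic path of \emph{invariant} structures, such orbits neither appear nor disappear. Section~\ref{sec:emb} deduces Theorem~\ref{thm:A}, using the correspondence between balls and blow-ups of McDuff and Polterovich \cite{MP}.

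Section~\ref{sec:ruled} proves Theorem~\ref{thm:C}. The use of fibred almost complex structures there follows McDuff \cite{Mc01}, and the comparison with integrable structures one stratum at a time follows Abreu, Granja and Kitchloo \cite{AGK}. The transversality of Schubert cells to splitting types is classical \cite[Chapter~8]{PS}. Section~\ref{sec:reading} proves Corollary~\ref{cor:D}.

The appendix proves a decomposition of Siu type for positive currents. Its estimates are those of the preprint \cite{OAI}, specialized to closed currents and combined with classical regularity theory. We include them for completeness and claim no originality for them.

\section{The cone of invariant taming classes}\label{sec:cone}

Let $J$ be an invariant almost complex structure on $M$. A \emph{curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. A \emph{$G$-curve} is a finite union $D$ of curves that $G$ permutes transitively. It is \emph{negative} if $D\cdot D<0$. Distinct $G$-curves have no common component, so they intersect non-negatively.

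Let $\cK(J)\subset H^2(M;\R)^G$ be the open convex cone of classes of invariant symplectic forms taming $J$. By averaging, an invariant class lies in $\cK(J)$ as soon as it contains any taming form.

Fix an invariant Hermitian metric, and let $\cC\to M$ be the bundle of bivectors $v\wedge Jv$ with $|v|=1$. A \emph{positive cycle} is a current
\[
T(\sigma)=\int_{\cC}\sigma(\xi)\,d\Lambda(\xi)
\]
that vanishes on exact two-forms, where $\Lambda\ge0$ is a finite measure. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:siu}
Every positive cycle is a sum $T=R+\sum_{j\in\Z}T_j$, convergent in mass, in which $R$ is a positive cycle with $[R]\cdot[R]\ge0$ and each $T_j$ is a finite non-negative combination of curves. If $T$ is invariant, then so are $R$ and the $T_j$.
\end{lemma}

It gives a criterion of Nakai--Moishezon type. For earlier non-equivariant criteria on rational surfaces, see \cite{LZ}.

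\begin{prop}\label{prop:cone}
Assume that $b^+_G(M)=1$ and that $\om$ tames $J$. An invariant class $a$ lies in $\cK(J)$ if and only if $a^2>0$, $a\cdot[\om]>0$, and $a(D)>0$ for every negative $G$-curve $D$.
\end{prop}

\begin{proof}
The convex set $\cK(J)$ lies in one component of $\{a^2>0\}$, so the conditions are necessary.

For the converse we use Sullivan's duality argument \cite{Su}. Regard two-forms as continuous functions on $\cC$. If $a\notin\cK(J)$, the affine space of closed forms in the class $a$ misses the open cone of positive functions. The Hahn--Banach theorem gives a non-zero positive cycle $T$ with $a(T)\le0$. After averaging, $T$ is invariant.

By Lemma~\ref{lem:siu}, $T$ is a convergent sum of positive multiples of negative $G$-curves and of non-zero invariant positive cycles of non-negative square. The class $a$ is positive on terms of the first kind by hypothesis. A term of the second kind has positive $\om$-area. Its class is therefore a non-zero element of the closed forward cone of the Lorentzian space $H^2(M;\R)^G$, and $a$ is positive on it. Hence $a(T)>0$, a contradiction.
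\end{proof}

\section{Generic invariant paths, deformations and isotopies}\label{sec:paths}

\begin{prop}\label{prop:paths}
Let $J_t$, $0\le t\le1$, be a smooth path of invariant almost complex structures, each tamed by some symplectic form. Suppose that $J_t$ is independent of $t$ on a closed invariant set $K$, possibly empty. After an arbitrarily $C^\infty$-small invariant perturbation that is trivial on $K$ and may move the endpoints, the set of classes of negative $G$-curves for $J_t$ is independent of $t$. If $b^+_G(M)=1$, then $\cK(J_t)$ is also independent of $t$.
\end{prop}

\begin{proof}
Extend the path to a slightly larger open interval.

\emph{Transversality.} We perturb by time-dependent invariant variations of $J_t$ that vanish on $K$, taken in a Floer $C_\varepsilon$-space defined by an invariant metric. The normalization of a $G$-curve is an equivariant simple map $u:(\Sigma,j)\to M$, where $\Sigma$ may be disconnected. There are countably many closed $G$-surfaces $\Sigma$ up to equivariant diffeomorphism.

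Fix one, and consider the universal moduli space of such maps with image not contained in $K$. Its variables are $t$, the map $u$, the perturbation, and an invariant complex structure $j$ in a local Teichm\"uller slice. Every component of $u$ has injective points outside $K$. Hence the linearized equation is surjective if we allow all variations of $u$ and of the perturbation, invariant or not \cite[\S3.2]{MS}. The linearization commutes with $G$. By averaging, it maps the invariant variations onto the invariant $(0,1)$-forms. So the equivariant universal moduli space is cut out transversally.

Let $L_u$ be the linearization in $(j,u)$ alone. By the Sard--Smale theorem, for a generic perturbation the equivariant linearization in $(t,j,u)$ is surjective at every solution. Thus
\begin{equation}\label{eq:coker}
\dim_\R(\coker L_u)^G\le1
\end{equation}
for every $t$ and every $G$-curve not contained in $K$.

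\emph{Negative $G$-curves persist.} Let $D$ be a negative $G$-curve for $J_t$. We claim that its class is represented by a $G$-curve at all nearby times. This is clear if $D\subset K$.

Otherwise, let $u$ be the normalization of $D$. Let $N_u$ be the quotient of $u^*TM$ by the line subbundle generated by $du$. The projection to $N_u$ identifies $\coker L_u$ with the cokernel of a real Cauchy--Riemann operator $D^N_u$ on $N_u$; see \cite{IS99} or \cite[Theorem~3]{We}. This identification is equivariant.

The components $C$ of $D$ all have the same square, which must be negative. On the corresponding component $\Sigma_C$ of $\Sigma$, the adjunction inequality gives
\[
\deg N_u\le c_1(C)-\chi(\Sigma_C)\le C\cdot C<0.
\]
By the similarity principle, $D^N_u$ is injective. It is equivariantly homotopic, through Fredholm operators, to its complex linear part, so its index on invariant sections is even. Hence $(\coker L_u)^G$ has even dimension, and it vanishes by \eqref{eq:coker}. The claim follows from the implicit function theorem.

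\emph{Negative $G$-curves do not break.} Let $t_n\to t$, and let $D_n$ be a $G$-curve for $J_{t_n}$ in a fixed class $A$ with $A^2<0$. For large $n$, one symplectic form tames $J_t$ and all $J_{t_n}$. By Gromov compactness, a subsequence of the $D_n$ converges as currents to an invariant $J_t$-holomorphic cycle. Write it as $\sum n_iE_i$, with $n_i>0$ and distinct $G$-curves $E_i$.

Since $A^2<0$, we have $A\cdot E_i<0$ for some $i$. As $E_i$ meets the other $E_j$ non-negatively, it is negative. By the previous step, its class is represented by a $G$-curve for $J_{t_n}$ when $n$ is large. That $G$-curve meets $D_n$ negatively, so it equals $D_n$. Hence $[E_i]=A$.

The set of times at which $A$ is represented by a $G$-curve is therefore open and closed. This proves the first assertion. The component of $\{a^2>0\}$ containing $\cK(J_t)$ is locally constant in $t$, so the second assertion follows from Proposition~\ref{prop:cone}.
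\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose invariant structures $J_t$ tamed by $\om_t$, and perturb them as in Proposition~\ref{prop:paths} while keeping this property. Then $[\om_0]\in\cK(J_t)$ for all $t$. Taming is an open and convex condition. A partition of unity in $t$ thus gives a path $\tau_t$ of invariant forms in the class $[\om_0]$ that tame $J_t$, with $\tau_0=\om_0$ and $\tau_1=\om_1$. The forms $(1-s)\om_t+s\tau_t$ tame $J_t$ and provide the homotopy.
\end{proof}

\section{Blow-ups and connectedness of embedding spaces}\label{sec:emb}

Let $\cJ$ be the contractible space of invariant $\om$-tame almost complex structures. Let $\cH$ be the set of pairs $(J,\iota)$, where $J\in\cJ$ and $\iota$ is the germ along $P$ of an equivariant $J$-holomorphic embedding of $V$ in $M$. A compact family of germs will always mean a continuous family of maps that are defined, and satisfy the stated conditions, on a common neighbourhood. Homotopy groups refer to such families.

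A pair $(J,\iota)$ determines the complex blow-up $(\wt M,\wt J)$ of $M$ at $\iota(P)$, with exceptional curves $E_p$. The group $G$ acts on $\wt M$, and $b^+_G(\wt M)=b^+_G(M)$. Set
\[
a_c=[\om]-\sum_{p\in P}c_p\,\mathrm{PD}[E_p],\qquad
\cH_c=\{(J,\iota)\in\cH\ :\ a_c\in\cK(\wt J)\}.
\]
For a given pair, the usual blow-up construction shows that $a_c\in\cK(\wt J)$ when the $c_p$ are small.

Let $\cZ$ be the space of triples $(J,\Omega,f)$ such that
\begin{itemize}
\item $J\in\cJ$, and $\Omega$ is an invariant symplectic form in the class $[\om]$ that tames $J$;
\item $f$ is the germ along $B$ of an equivariant $J$-holomorphic embedding with $f^*\Omega=\om_0$.
\end{itemize}
Let $\cZ_0\subset\cZ$ be defined by $\Omega=\om$. The symplectic blow-up of $\Omega$ along $f$ tames $\wt J$. Taking the germ of $f$ along $P$ therefore defines a map $\cZ\to\cH_c$. We write $\iota_s(z)=\iota(sz)$.

\begin{lemma}[{compare \cite{MP}}]\label{lem:down}
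If $(J,\iota)\in\cH_c$, then for all small $s>0$ there is a form $\Omega$ with $(J,\Omega,\iota_s)\in\cZ$.
\end{lemma}

\begin{proof}
Since $\cK(\wt J)$ is open, there is a taming form $\wt\Omega$ in a class $a_{c'}$ with $c'_p>c_p$ for all $p$. We modify it near each exceptional curve $E$, working in the chart $\iota$ and dropping the index $p$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

Let $\mathrm{pr}$ be the tautological projection onto $E$. The form $\sigma=\mathrm{pr}^*(\wt\Omega|_E)+\om_0$ is K\"ahler near $E$ and agrees with $\wt\Omega$ on $TE$. Hence $\sigma-\wt\Omega=d\gamma$ with $|\gamma|=O(|z|)$. Take a logarithmic cut-off $\chi$, equal to $1$ near $E$, with $|d\chi|\le\varepsilon/|z|$. For small $\varepsilon$, the form
\[
\wt\Omega+d(\chi\gamma)=(1-\chi)\wt\Omega+\chi\sigma+d\chi\wedge\gamma
\]
tames $\wt J$. We may thus assume that $\wt\Omega=\sigma$ on $\{|z|<2r_2\}$ for some $r_2>0$. Away from $E$ we can write $\sigma=dd^cv$, where $v=c'\log|z|^2+O(1)$.

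Fix $c<c''<c'$. Choose a smooth radial strictly plurisubharmonic function $w$ on $\C^2$ that equals $\pi|z|^2$ near the ball of capacity $c$ and is $c''\log|z|^2+O(1)$ at infinity. It exists because the slope of $\pi|z|^2$, as a convex function of $\log|z|^2$, is $c$ on the boundary of that ball. The functions
\[
w_s(z)=w(z/s)+c''\log s^2-N
\]
equal $c''\log|z|^2-N+O(1)$ on $\{|z|\ge s\}$, uniformly in $s$. Choose $N$ large and then $r_1<r_2$ small. For all small $s$ we have $w_s<v-1$ near $|z|=r_2$, and $w_s>v+1$ near $|z|=r_1$.

Replace $v$ by $w_s$ on $\{|z|\le r_1\}$, and by a regularized maximum of $v$ and $w_s$ on $\{r_1\le|z|\le r_2\}$. This gives a closed form $\Omega$ on $M$ that tames $J$ and satisfies $\iota_s^*\Omega=\om_0$ near $B$. Its class agrees with $[\om]$ outside finitely many balls, hence on $M$. Finally, average $\Omega$ over $G$.
\end{proof}

\begin{prop}\label{prop:model}
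The maps
\[
\Emb^G(B,M)\longleftarrow\cZ_0\longrightarrow\cZ\longrightarrow\cH_c
\]
are equivalences. They preserve the centres and commute with equivariant unitary reparametrizations of $B$.
\end{prop}

\begin{proof}
The first map forgets an extension of the embedding to a neighbourhood of $B$, and an invariant tame extension of $f_*J_0$ to $M$, where $J_0$ is the complex structure of $V$. Both choices can be made in compact families, relative to a subfamily.

For $(J,\Omega,f)\in\cZ$, the forms $\Omega_t=(1-t)\om+t\Omega$ tame $J$. Apply Moser's method to the Hodge primitive of $\Omega-\om$ for a fixed invariant metric. It gives an equivariant isotopy $\psi_t$ with $\psi_t^*\om=\Omega_t$, which is trivial if $\Omega=\om$. The triples $(\psi_{t*}J,\psi_{t*}\Omega,\psi_t\circ f)$ lie in $\cZ$ and define a deformation retraction onto $\cZ_0$.

For the last map, we first note that elements of $\cZ$ can be shrunk. Suppose that $f$ is defined on a slightly larger union of balls $B'$. For $0<s\le1$, choose radial diffeomorphisms $\kappa_s$ of $B'$, continuous in $s$, with $\kappa_1=\mathrm{id}$, that are the identity near $\partial B'$ and equal $z\mapsto z/s$ near $sB$. The forms $\kappa_s^*\om_0$ are K\"ahler. Replacing $\Omega$ by $f_*\kappa_s^*\om_0$ on $f(B')$, and $f$ by $f_s$, gives a path in $\cZ$ over the path $(J,\iota_s)$.

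Now let $(J^x,\iota^x)$, $x\in D^n$, be a family in $\cH_c$ with a lift to $\cZ$ over $\partial D^n$. Lemma~\ref{lem:down} lifts $(J^x,\iota^x_s)$ for a given $x$ and small $s$. Such a lift extends to nearby parameters: push the form forward by equivariant diffeomorphisms, close to the identity, that match the charts. By compactness and shrinking, we obtain local lifts over all of $D^n$ with a common $s$. Shrink the given lift to the same $s$, and extend it in the same way to a collar of $\partial D^n$. For fixed $J$ and $f$ the admissible forms $\Omega$ form a convex set. A partition of unity therefore extends the shrunken boundary lift over $D^n$.
\end{proof}

Applying Proposition~\ref{prop:cone} to $\wt M$ gives a numerical description of $\cH_c$.

\begin{cor}\label{cor:numerical}
If $b^+_G(M)=1$, then $(J,\iota)\in\cH_c$ if and only if $\sum c_p^2<[\om]^2$ and $\om(C)>\sum c_p\mult_{\iota(p)}C$ for every curve $C\subset M$.\qed
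\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that the centres of $\phi_0$ and $\phi_1$ are joined by a path. We first normalize the germs as in \cite[\S3.1]{CCKP}. The path of centres lifts to a path of equivariant symplectic frames with prescribed ends, because the centralizer in $\mathrm{Sp}(4)$ of any closed subgroup of $\U(2)$ is connected \cite[Lemma~2.4]{CCKP}. Rescaling joins two germs with the same derivative. A path of germs is induced by an ambient equivariant isotopy, obtained by cutting off invariant Hamiltonians. So we may assume that $\phi_0$ and $\phi_1$ have the same germ $\iota$ along $P$.

Choose $J^0,J^1\in\cJ$ with $(J^i,\om,\phi_i)\in\cZ_0$. Join them by a path $J^t$ in $\cJ$ that is constant on a closed invariant neighbourhood of $\iota(P)$. Apply Proposition~\ref{prop:paths} to the lifted path on $\wt M$, with $K$ the preimage of this neighbourhood. If the perturbation is small, the new path descends to a path in $\cJ$, and each new endpoint is joined to the old one within $\cH_c$. The cone $\cK$ is constant along the new path, so it always contains $a_c$. Thus $(J^0,\iota)$ and $(J^1,\iota)$ are joined in $\cH_c$, and Proposition~\ref{prop:model} joins $\phi_0$ to $\phi_1$. The converse is obvious.
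\end{proof}

\section{Embeddings in $\CP^2$ and in rational ruled surfaces}\label{sec:ruled}

We now work under the hypotheses of Theorem~\ref{thm:C}, and we write $\cB=\cB^G(M,\cF,c)$.

\subsection{The obstructing curves}
If $M$ is ruled, then for every tame $J$ the holomorphic spheres in the class $F$ are the fibres of a smooth fibration, which depends continuously on $J$; see \cite{AM}. A curve $C$ with $d=C\cdot F$ is a fibre if $d=0$ and a section if $d=1$.

Suppose that $d\ge2$. Write $[C]=dA_0+eF$, where $A_0=A_1+\frac12F$ on $\CCC$. If $C$ has multiplicity $n\ge0$ at a point, the adjunction formula gives $(d-1)(e-1)\ge n(n-1)/2$. Hence
\begin{equation}\label{eq:multi}
\om(C)=d\ell+e>\tfrac32+\tfrac{d-1}2+(e-1)\ge\tfrac32+\sqrt{n(n-1)}>n .
\end{equation}
Call a pair $(J,q)$ \emph{good} if no $J$-holomorphic section of area at most $c$ passes through $q$. Such a section can only lie in the class $A_m$, and it requires $c\geq c_0$. On $\CP^2$, call every pair good. For a space $\cN$ of almost complex structures, let $\cN'\subset\cN\times\cF$ be the set of good pairs.

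\begin{prop}\label{prop:good}
There is an equivalence $\cB\simeq\cJ'$.
\end{prop}

\begin{proof}
We have $c^2<1\le[\om]^2$. On $\CP^2$, the multiplicity of a curve is at most its degree. So by Corollary~\ref{cor:numerical} and \eqref{eq:multi}, $(J,\iota)\in\cH_c$ if and only if $(J,\iota(0))$ is good.

Goodness is open for the $C^0$ topology on $J$. Indeed, Gromov compactness holds under $C^0$ convergence \cite{IS00}, and a limit of sections of area less than $1$ contains no fibre.

Consider the map $(J,\iota)\mapsto(J,\iota(0),d\iota(0))$, defined on the part of $\cH_c$ centred on $\cF$. Its target is the space of good pairs $(J,q)$ with an equivariant complex linear isomorphism $\C^2\to(T_qM,J)$. We claim that it is an equivalence. Take a family in the target over $D^n$, lifted over $\partial D^n$. Extend the germs $\iota$ over $D^n$ as equivariant smooth germs with the prescribed derivatives. The structures $\iota_*J_0$ and $J$ agree at $q$. Interpolate between them, in the Cayley chart centred at $J$, with an invariant cut-off supported in a very small ball. This deformation is $C^0$-small, so it preserves tameness and goodness. It is trivial over $\partial D^n$, and it makes $\iota$ holomorphic. This proves the claim.

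Combine this with Proposition~\ref{prop:model} and divide by the free action of $\U^G(2)$. The resulting bundle over $\cJ'$ has the contractible fibre $\mathrm{GL}_2(\C)^G/\U^G(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
If $c_0\le c<1$, then $m\ge1$ and $G$ acts trivially on homology. For $J\in\cJ$, a holomorphic section in the class $A_m$ is then unique, hence invariant, hence critical. So in all the cases of (1) we have $\cJ'=\cJ\times\cF$.
\end{proof}

From now on we are in case (2). Choose $J_*\in\cJ$ for which the given critical sphere is holomorphic. The isotropy representation $\alpha\oplus\beta$ is faithful. If $k\ge1$, then $\alpha$ itself is faithful, so $G$ is a closed subgroup of the circle.

If $\alpha=1$, then $\beta\ne1$ and $k=0$. The critical sphere is then the fixed component $\cF$, so it is holomorphic for every invariant $J$. Hence $\cJ'$ is empty, as asserted.

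We may therefore assume that $\alpha\ne1$. Let $\pi:M\to\CP^1$ be the ruling defined by $J_*$. With the complex structures of its fibres, it is a smooth equivariant bundle of projective lines. We choose the coordinate $z$ on the base so that $\pi(p)=\infty$ and $g\cdot z=\alpha(g)^{-1}z$. We identify the fibre over $\infty$ equivariantly with $\PP(W)$, so that $p=[e_1]$. Then $\cF=Q$.

\subsection{Fibred almost complex structures}
Let $\cA$ be the Fr\'echet manifold of invariant almost complex structures that induce the orientation of $M$ and agree with $J_*$ on the tangent spaces to the fibres of $\pi$. Each of them is tamed by $\om+N\pi^*\om_{FS}$ for large $N$. For a section $S$ of $\pi$, put
\[
i(S)=\begin{cases}-S\cdot S&\text{if }p\in S,\\ -S\cdot S-1&\text{if }p\notin S.\end{cases}
\]
Since $S\cdot S\equiv m \pmod 2$, we have $p\in S$ exactly when $i(S)\equiv m\pmod2$. If $S$ is holomorphic, let $D_S$ be its normal Cauchy--Riemann operator, restricted to sections vanishing at $p$ if $p\in S$.

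\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item Every $J\in\cA$ has exactly one holomorphic section $S_J$ with $i(S_J)\ge0$. It is invariant.
\item The sets $\cA_i=\{J: i(S_J)\le i\}$ are open. The stratum $Z_i=\cA_i\setminus\cA_{i-1}$ is a closed co-oriented submanifold of $\cA_i$, with normal space $(\coker D_{S_J})^G$ at $J$.
\item We have $\cA_m=\{J\in\cA:[\om]\in\cK(J)\}$. For $J\in\cA_m$, the pair $(J,p)$ is good if and only if $J\in\cA_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Gromov--Witten invariants give a stable curve in the class $A_0$ through $p$ on $\SSS$, and in the class $A_1$ on $\CCC$. It consists of one section $S$ and possibly some fibres, and $i(S)\ge0$. Two distinct such sections would satisfy $0\le S\cdot S'=\frac12(S\cdot S+S'\cdot S')\le0$. Both would then have square zero and pass through $p$, which contradicts $S\cdot S'=0$. Invariance follows from uniqueness.

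(2) Let $J_n\to J$. These structures have a common taming form for large $n$, so the sections $S_{J_n}$ lie in finitely many classes. Pass to a subsequence with constant $i(S_{J_n})$ that converges to the union of a section $S$ and some fibres. If fibres occur, the self-intersection drops by at least $2$, and $i(S)>i(S_{J_n})$. Otherwise the convergence is smooth and $i(S)\ge i(S_{J_n})$. So $\cA_i$ is open, and $S_J$ is continuous on $Z_i$.

By the similarity principle, $D_{S_J}$ is injective. The variations of $J$ in $\cA$ that send horizontal vectors to vertical ones produce every invariant $(0,1)$-form with values in the normal bundle of $S_J$. The implicit function theorem then gives the submanifold and its normal space. Deforming $D_{S_J}$ to its complex linear part orients the normal space.

(3) By parity, $J\in\cA_m$ if and only if all holomorphic sections have square at least $-m$, that is, positive $\om$-area. All other curves have positive $\om$-area, by \eqref{eq:multi}. The first assertion thus follows from Proposition~\ref{prop:cone}, applied with the taming form $\om+N\pi^*\om_{FS}$. The second holds because $i(S)=m$ means that $p\in S$ and $[S]=A_m$.
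\end{proof}

\begin{lemma}\label{lem:exchange}
There is an equivalence $\cJ'\simeq\hofib_{J_*}(\cA_m'\to\cA_m)$.
\end{lemma}

\begin{proof}
Let $\cD$ be the identity component of the group of equivariant diffeomorphisms of $M$. It preserves $\cF$. Let $\cN$ be the path component of $J_*$ in the space of invariant structures $J$ with $[\om]\in\cK(J)$. Let $\cP$ be the space of pairs $(\Omega,J)$, where $J\in\cN$ and $\Omega$ is an invariant form in the class $[\om]$ that tames $J$. Let $\cP'\subset\cP\times\cF$ be the preimage of $\cN'$.

Since taming is open and convex, the maps $\cP\to\cN$ and $\cP'\to\cN'$ are equivalences. By Moser's method, $\cP$ and $\cP'$ are also fibre bundles over the orbit $\cD\cdot\om$, with fibres $\cJ$ and $\cJ'$. As $\cJ$ is contractible,
\[
\hofib_{J_*}(\cN'\to\cN)\simeq\cJ'.
\]

On the other hand, each $J\in\cN$ determines an invariant ruling with complex structures on its leaves. We claim that $\cD$ acts on such rulings with open orbits and local sections. Fix a ruling with leaves $F_b$, and consider a nearby one. The biholomorphisms $h$ from $F_b$ onto leaves of the nearby ruling form a manifold of dimension $8$. For an invariant metric, consider on it the function $\int_{F_b}\mathrm{dist}(y,h(y))^2\,dy$. When the two rulings coincide, it has a non-degenerate minimum at the inclusion. So for a nearby ruling it has a unique nearby critical point $h_b$, which is smooth in $b$ and continuous in the ruling. The $h_b$ assemble to a diffeomorphism close to the identity, and uniqueness makes it equivariant. This proves the claim.

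Hence $\cN$ and $\cN'$ are fibre bundles over one orbit of rulings. By Lemma~\ref{lem:strata}(3), the fibre of $\cN$ through $J_*$ is a union of components of $\cA_m$, and the fibre of $\cN'$ is its preimage in $\cA_m'$. The homotopy fibre of a map of bundles over a common base is that of the map of fibres.
\end{proof}

\subsection{Schubert cells}
A module $L\in X_m$ defines a locally free subsheaf $\cV_L\subset W\otimes\mathcal O_{\CP^1}$ of degree $-m$, equal to $W\otimes\mathcal O$ away from $z=0$. These form a vector bundle on $X_m\times\CP^1$. The fibre of $\PP(\cV_L)$ over $\infty$ is $\PP(W)$, so the number $i(S)$ is defined for its sections.

A holomorphic section is a subbundle $\mathcal O(-a)\subset\cV_L$ with $a\ge0$, and it has square $2a-m$. Consequently,
\begin{equation}\label{eq:const}
\parbox{0.8\textwidth}{all holomorphic sections have square at least $-m$, and one of square $-m$ passes through $q\in\PP(W)$ if and only if $L$ contains the constant line $q$.}
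\end{equation}

Put $W_0=W[z]$, $W_1=\langle ze_1,e_2\rangle$ and $W_{j+2}=zW_j$. For $0\le i\le m$, let
\[
X^{(i)}=\{L\in X_m: L\subset W_{m-i}\},\qquad X^{(-1)}=\emptyset.
\]
Then $X^{(i)}\setminus X^{(i-1)}$ is a cell $\C^i$. It consists of the modules
\begin{equation}\label{eq:cells}
\begin{aligned}
&z^h\langle e_1+fe_2,\ z^ie_2\rangle&&\text{if }m-i=2h,\\
&z^h\langle e_2+zfe_1,\ z^{i+1}e_1\rangle&&\text{if }m-i=2h+1,
\end{aligned}
\end{equation}
where $f$ is a polynomial of degree less than $i$. Let $o_i$ be the point $f=0$, so that $o_m=o$.

The group $G$ acts linearly on each cell. The characters are $\alpha^j\beta$ with $0\le j<i$ in the first case, and $\alpha^j\beta^{-1}$ with $1\le j\le i$ in the second. In particular, the fixed part of the top cell is $\C^k$.

Each pair $((X^{(i)})^G,(X^{(i-1)})^G)$ is compact and triangulable, and its difference is a complex vector space. Therefore $(X^{(i)})^G\setminus\{o_i\}\simeq(X^{(i-1)})^G$, and up to homotopy $(X^{(i)})^G$ is obtained by attaching one cell of even dimension. All its components are thus simply connected.

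\begin{lemma}\label{lem:cells}
For $L\in X^{(i)}$, every holomorphic section $S$ of $\PP(\cV_L)$ has $i(S)\le i$, and equality is attained if and only if $L=o_i$. For the section $S$ that attains it, the first-order obstruction to deforming $S$ (through $p$, if $p\in S$) is an equivariant isomorphism from the cell $\C^i$ onto $\coker D_S$.
\end{lemma}

\begin{proof}
Multiplication by $z^h$ does not change the projective bundle. If $m-i=2h$, apply \eqref{eq:const} to $z^{-h}L\in X_i$. It gives $i(S)\le i$, with equality attained exactly when $e_1\in z^{-h}L$.

If $m-i=2h+1$, apply it to $z^{-h}L\in X_{i+1}$. This module lies in $W_1$, so it can only contain the constant line $[e_2]\neq p$. Again $i(S)\le i$, with equality attained exactly when $e_2\in z^{-h}L$. In both cases the condition says that $L=o_i$.

In the first case, $S$ deforms as $[e_1]$ over $\{z\ne0\}$ and as $[e_1+fe_2]$ over $\{z\ne\infty\}$. The obstruction is the \v Cech class of $f$ in
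\[
H^1(N_S(-\infty))=\C[z,z^{-1}]\big/\bigl(z^i\C[z]+z^{-1}\C[z^{-1}]\bigr).
\]
In the second case it is likewise the class of $zf$ in
\[
H^1(N_S)=\C[z,z^{-1}]\big/\bigl(z^{i+1}\C[z]+\C[z^{-1}]\bigr).
\]
Both maps are isomorphisms on polynomials of degree less than $i$.
\end{proof}

\subsection{Comparison of strata and cells}
By a \emph{framed isomorphism} we mean a smooth equivariant isomorphism of projective bundles over $\CP^1$ that is the identity over $\infty$. Let $\cG$ be the group of framed automorphisms of $M$.

Let $X^\circ\subset X_m^G$ be the set of $L$ for which there is a framed isomorphism $\PP(\cV_L)\to M$. By averaging, the family $\cV_L$ is locally trivial over $X_m^G$ as a family of smooth equivariant bundles framed at $\infty$. So $X^\circ$ is a union of components, and the framed isomorphisms form a principal $\cG$-bundle $\widehat X\to X^\circ$.

Let $\widehat X^{(i)}$ be the part of this bundle over $X^{(i)}$, and let $I_i$ be the fibre over $o_i$, which may be empty. Pushing forward the complex structure defines a $\cG$-equivariant map $\Phi:\widehat X\to\cA$. By Lemma~\ref{lem:cells}, it sends $\widehat X^{(i)}$ into $\cA_i$. The preimage of $Z_i$ in $\widehat X^{(i)}$ is $I_i$, and along $I_i$ the map $\Phi$ induces an isomorphism of normal spaces.

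\begin{lemma}\label{lem:orbit}
The map $\Phi:I_i\to Z_i$ is an equivalence for $0\le i\le m$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the space of smooth invariant sections $S$ with $i(S)=i$. The map $Z_i\to\Gamma$ is locally trivial, since nearby sections differ by equivariant bundle automorphisms. A structure $J\in\cA$ consists of a positively oriented complex structure on $\pi^*T\CP^1$ and an off-diagonal term. Given the former, the conditions on the latter are affine and can be satisfied, including the condition that $S$ be holomorphic. So the fibres are contractible, and $Z_i\simeq\Gamma$.

If $i\equiv m\pmod 2$, then $S(\infty)=[e_1]$. Otherwise $S(\infty)$ lies in $\PP(W)^G\setminus\{p\}$, which contracts to $[e_2]$. Thus $\Gamma$ is equivalent to the subspace $\Gamma_0$ on which $S(\infty)$ equals $[e_1]$ or $[e_2]$ respectively. It remains to show that $I_i\to\Gamma_0$ is an equivalence.

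For $S\in\Gamma_0$, the affine bundle $M\setminus S$ has an invariant section through the other of the two points $[e_1],[e_2]$. This makes $M\setminus S$ an equivariant line bundle of degree $-S\cdot S$. Such a bundle is determined by its degree and its character at $\infty$. Indeed, an invariant connection identifies it with some $\mathcal O(d)$, and two linearizations of $\mathcal O(d)$ differ by a character. Hence some framed isomorphism takes the distinguished section of $\PP(\cV_{o_i})$ to $S$.

So $I_i\to\Gamma_0$ is a principal bundle under the group of framed automorphisms that preserve this section. That group is an extension, by a vector space, of the group of invariant maps $(\CP^1,\infty)\to(\C^*,1)$. Taking logarithms shows that it is contractible.
\end{proof}

\begin{prop}\label{prop:compare}
The map $\Phi:\widehat X^{(i)}\to\cA_i$ is an equivalence for all $i\le m$.
\end{prop}

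\begin{proof}
Both spaces are empty for $i=-1$. Assume the statement for $i-1$. If $I_i$ is empty, then so is $Z_i$, and neither space changes. Otherwise, the map
\[
\widehat X^{(i)}\setminus I_i\longrightarrow\cA_i\setminus Z_i=\cA_{i-1}
\]
is an equivalence, because $\widehat X^{(i)}\setminus I_i\simeq\widehat X^{(i-1)}$. We use the Thom isomorphism for closed co-oriented submanifolds of finite codimension \cite{Ee}. By Lemma~\ref{lem:orbit} and the isomorphism of normal spaces, $\Phi$ induces an isomorphism
\[
H_*(\widehat X^{(i)},\widehat X^{(i)}\setminus I_i)\longrightarrow H_*(\cA_i,\cA_{i-1}).
\]
Hence $\widehat X^{(i)}\to\cA_i$ is an isomorphism on integral homology, and so is the induced map of homotopy orbit spaces under $\cG$.

The first orbit space is equivalent to $X^\circ\cap X^{(i)}$, so its components are simply connected. The same holds for $(\cA_{i-1})_{h\cG}$ by induction. The codimension of $Z_i$ is the real dimension of the fixed cell, which is even. If it is zero, then $Z_i$ is open and closed in $\cA_i$, and it adds a contractible component to the orbit space. If it is at least $2$, then the pair $(\cA_i,\cA_{i-1})$ is $1$-connected. In both cases the components of $(\cA_i)_{h\cG}$ are simply connected.

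By Whitehead's theorem, the map of homotopy orbit spaces is an equivalence. Therefore so is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $\widehat Y\subset\widehat X\times Q$ be the pull-back of $Y$. By \eqref{eq:const}, the map $\Phi\times\mathrm{id}$ sends $\widehat Y$ into $\cA'_m$.

Both spaces are fibre bundles over $Q=\cF$. This is trivial if $Q$ is a point. If $Q=\PP(W)$, use the action of $\U(W)$ for $Y$, and use equivariant bundle automorphisms of $M$ supported near the fibre over $\infty$ for $\cA'_m$. Over $p$, the map of fibres is $\widehat X^{(m-1)}\to\cA_{m-1}$, by Lemma~\ref{lem:strata}(3). So Proposition~\ref{prop:compare} shows that $\widehat Y\to\cA'_m$ and $\widehat X\to\cA_m$ are equivalences.

Since $J_*\in Z_m$, Lemma~\ref{lem:orbit} shows that $o\in X^\circ$ and that $J_*$ is joined to the image of a point over $o$. With Proposition~\ref{prop:good} and Lemma~\ref{lem:exchange}, we obtain
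\[
\cB\simeq\hofib_{J_*}(\cA'_m\to\cA_m)\simeq\hofib(\widehat Y\to\widehat X)\simeq\hofib_o(Y\to X^G_m).
\]
If $k=0$, then $\beta\ne1$, and $o$ is an isolated point of $X_m^G$ outside the image of $Y$. The homotopy fibre is then empty.
\end{proof}

\section{Computing the homotopy type}\label{sec:reading}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
(1) Let $X_-=X\cap X^{(m-1)}$. Then $\cB$ is equivalent to the restriction to $X_-$ of the path fibration $PX\to X$. Since $X\simeq X_-\cup e^{2k}$, excision gives
\[
\wt H_j(\cB)\cong H_{j+1}\bigl((D^{2k},S^{2k-1})\times\Omega X\bigr)\cong H_{j-2k+1}(\Omega X).
\]
The space $X$ is a simply connected finite complex with $H_{2k}(X;\mathbb Q)\ne0$. By Serre's theorem, $\Omega X$ has non-zero homology in infinitely many degrees.

(2) Here $\alpha$ is an isomorphism onto the circle, and $\beta=\alpha^{-b}$ with $0\le b<m$. The fixed modules are the graded ones, for $\deg z=1$, $\deg e_1=0$ and $\deg e_2=-b$. The dimensions of their graded pieces are constant on $X$. At $o$, they are $0$ in negative degrees, $1$ in degrees $0,\dots,m-b-1$, and $2$ in higher degrees. Such a module is determined by its piece of degree $0$, which is an arbitrary line in the span of $e_1$ and $z^be_2$. So $X=\CP^1$.

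If $b>0$, then $X_-$ is a point, and $\cB\simeq\Omega S^2\simeq\Omega S^3\times S^1$. If $b=0$, then $Y\to X^G_m$ is a homeomorphism over $X$, and $\cB$ is contractible.

(3) We have $m=2$ and $c_0=\ell-1$. Through each fixed point passes the graph of an orientation-reversing isometry of $S^2$ that commutes with the half-turn. This graph is a critical sphere. Both $\alpha$ and $\beta$ are the sign character, so $k=1$. By \eqref{eq:cells}, the fixed cells of $X_2$ have complex dimensions $0$, $1$ and $1$. Hence $X\simeq S^2\vee S^2$. The homology of its loop space is the tensor algebra on two generators of degree one, and (1) gives the result.
\end{proof}

\appendix
\section{Positive cycles}

We prove Lemma~\ref{lem:siu}. The first three steps follow the density-splitting argument of \cite{OAI}.

Let $\Lambda$ represent $T$, and let $\mu$ be its projection to $M$. For nearby points $x,y$, we identify $y$ with $\exp_x^{-1}y$. Given $\xi\in\cC_x$ and $\eta\in\cC_y$, let $\bar\eta$ be the parallel transport of $\eta$ to $x$. Put $\theta=|\xi-\bar\eta|$, and let $y^\perp$ be the component of $y$ orthogonal to the plane $\bar\eta$. In normal coordinates at $x$, the coefficients of $\eta$ and $\bar\eta$ differ by $O(|y|^2)$. Double integrals are taken with respect to $d\Lambda(\xi)\,d\Lambda(\eta)$. Constants $C$ are independent of $x$ and of the small radius $r$.

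\emph{Step 1: the density.} In normal coordinates at $x$, let $\om_x$ be the constant Hermitian two-form and let $\lambda=\frac12\iota_y\om_x$. Since $J(y)-J(x)=O(|y|)$, we have
\[
d(|y|^{-2}\lambda)(\eta)=|y^\perp|^2|y|^{-4}+O(|y|^{-1}).
\]
Put $b(r)=r^{-2}T(1_{B_r(x)}\om_x)=(1+O(r))\,r^{-2}\mu(B_r(x))$. Closedness of $T$ and Stokes' formula give, for $r<s$,
\[
b(s)-b(r)=\int_{r\le|y|<s}\Bigl(\frac{|y^\perp|^2}{|y|^4}+O(|y|^{-1})\Bigr)d\Lambda(\eta).
\]
Hence $b(r)\le(1+Cr)\,b(2r)$, and iteration gives $\mu(B_r(x))\le Cr^2$. So $|y|^{-1}$ is integrable near $x$, and therefore $|y^\perp|^2|y|^{-4}$ is too. It follows that the density
\[
\nu(x)=\lim_{r\to0}\frac{\mu(B_r(x))}{\pi r^2}
\]
exists everywhere and is bounded. It also follows that $r^{-4}\int_{|y|<r}|y^\perp|^2d\Lambda$ is bounded and tends to zero for every $x$. By dominated convergence,
\begin{equation}\label{eq:perp}
\iint_{|y|<r}|y^\perp|^2=o(r^4).
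\end{equation}

\emph{Step 2: the self-intersection.} Pull back the Mathai--Quillen Thom form of $TM$ \cite{MQ} by $v\mapsto v/\sqrt{r^2-|v|^2}$. This gives a Thom form supported in $\{|v|\le r\}$, of the shape
\[
r^{-4}\rho(|v|/r)\,\mathrm{vol}(Dv)+O(r^{-2}).
\]
Here $D$ is the Levi-Civita derivative, and $\rho$ is bounded and positive on $[0,1)$. Its pull-back $\tau_r$ under $(x,y)\mapsto\exp_x^{-1}y$ is Poincar\'e dual to the diagonal of $M\times M$. Hence $[T]\cdot[T]=(T\times T)(\tau_r)$.

By the Jacobi equation, $Dv$ sends $(u,w)\in T_xM\oplus T_yM$ to $\bar w-u$, up to an operator of norm $O(r^2)$. Decomposing unit simple bivectors into self-dual and anti-self-dual parts gives
\[
\mathrm{vol}(\xi\wedge\bar\eta)=\tfrac12\theta^2-|\xi^+-\bar\eta^+|^2=\tfrac12\theta^2+O(r^2).
\]
The last equality holds because the self-dual part of a unit complex bivector is half the dual of the Hermitian form. Thus
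\begin{equation}\label{eq:square}
[T]\cdot[T]\ \ge\ \frac1{2r^4}\iint_{|y|<r}\rho(|y|/r)\,\theta^2\ -\ C\int_M\frac{\mu(B_r(x))}{r^2}\,d\mu(x).
\end{equation}
Letting $r\to0$, we see that $[T]\cdot[T]\ge0$ if $\nu=0$ holds $\mu$-almost everywhere. For general $T$, applying \eqref{eq:square} with radius $2r$ gives
\begin{equation}\label{eq:tilt}
\iint_{|y|<r}\theta^2\le Cr^4.
\end{equation}

\emph{Step 3: the current $f(\nu)T$ is closed for every bounded Borel function $f$.} Choose $\phi\in C_c^\infty([0,1))$ with $\int_{\R^2}\phi(|y|^2)\,dy=1$. Set $\psi=\phi(|y|^2/r^2)$ and $\nu_r(x)=r^{-2}\int\psi\,d\mu(y)$. The functions $\nu_r$ are smooth and uniformly bounded, and they converge pointwise to $\nu$.

Given $\xi\in\cC_x$, choose normal coordinates with $\xi=\partial_1\wedge\partial_2$. The first variation of distance gives $\partial_1\nu_r(x)=-r^{-2}\int\partial_1\psi\,d\mu$. Adding $r^{-2}T(d\psi\wedge dy_2)=0$, we get
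\[
\partial_1\nu_r(x)=r^{-2}\int\bigl((\eta_{12}-1)\,\partial_1\psi+\eta_{32}\,\partial_3\psi+\eta_{42}\,\partial_4\psi\bigr)\,d\Lambda(\eta).
\]
On the support of $\psi$ we have $|d\psi|\le C/r$ and
\[
|\eta_{12}-1|\le C(\theta^2+r^2),\quad
|\eta_{32}|+|\eta_{42}|\le C(\theta+r^2),\quad
|\partial_3\psi|+|\partial_4\psi|\le \frac{C(|y^\perp|+r\theta)}{r^2}.
\]
The same argument applies to $\partial_2\nu_r$. Therefore
\[
\int_{\cC}\bigl|\,d\nu_r|_\xi\,\bigr|\,d\Lambda(\xi)\le\frac C{r^3}\iint_{|y|<r}\Bigl(\theta^2+r^2+\frac{\theta\,|y^\perp|}{r}\Bigr).
\]
The right-hand side tends to zero, by \eqref{eq:perp}, \eqref{eq:tilt}, the mass bound and the Cauchy--Schwarz inequality. For a smooth function $f$ and a one-form $\gamma$, it follows that
\[
T(f(\nu)\,d\gamma)=\lim_{r\to0}T(f(\nu_r)\,d\gamma)=-\lim_{r\to0}T(f'(\nu_r)\,d\nu_r\wedge\gamma)=0.
\]
The monotone class theorem extends this to bounded Borel functions $f$.

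\emph{Step 4: conclusion.} The current $R=1_{\{\nu=0\}}T$ is a positive cycle. Its density is at most $\nu$, so it vanishes almost everywhere for the mass measure of $R$. By Step~2, $[R]\cdot[R]\ge0$.

Let $T_j=1_{\{2^j\le\nu<2^{j+1}\}}T$. Both $T_j$ and $\nu^{-1}T_j$ are closed. By the Lebesgue--Besicovitch differentiation theorem, $\nu^{-1}T_j$ has density one almost everywhere for its mass measure. We now use two classical results.
\begin{itemize}
\item A closed current of finite mass whose upper density is positive almost everywhere is rectifiable, with multiplicity equal to its density \cite[Theorem~32.1]{Si}.
\item In a closed almost complex four-manifold, an integer rectifiable two-cycle whose oriented tangent planes are complex lines is a finite sum of curves \cite{Ta,RT,DSS}.
\end{itemize}
They show that $T_j$ is carried by finitely many curves. By the constancy theorem, it is a non-negative combination of them. Finally, if $T$ is invariant, then so are $\mu$ and $\nu$, and hence so are $R$ and the $T_j$.\qed

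\end{document}
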